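\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathsf D}
\newcommand{\FF}{\mathbb F}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\df}{def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Davenport Constant along Prime-Power Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

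\begin{document}

\begin{abstract}
Wang showed that scaling all invariant factors of a finite abelian group can
make the Davenport excess $\DD(G)-\DD^*(G)$ arbitrarily large in every rank at
least five. We give a criterion that excludes this. For a prime $p$, we
consider a polynomial description of the elements missed by the subsums of
long zero-sum free sequences. It implies $\DD(G)=\DD^*(G)$, and it is
preserved when all invariant factors are multiplied by $p$. We verify it for
groups of rank two whose first invariant factor is divisible by a suitable
power of $p$.

As a consequence, the rank three conjecture
$$\DD(C_{n_1}\oplus C_{n_2}\oplus C_{n_3})=n_1+n_2+n_3-2$$
holds whenever $n_1=mp^k$ with $m\le4$, and $p^3n_1\mid n_2\mid n_3$. Here
$k$ is arbitrary, and so are the other prime factors of $n_2$ and $n_3$. We
also obtain an analogous formula in every rank. The full rank three conjecture
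remains open.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1<n_1\mid\cdots\mid n_r$. The
Davenport constant $\DD(G)$ is the least length that forces a sequence over
$G$ to have a nonempty zero-sum subsequence. It is at least
$\DD^*(G)=1+\sum_i(n_i-1)$, and we write $\delta(G)=\DD(G)-\DD^*(G)$ for the
excess. Olson \cite{Olson} and Kruyswijk proved that $\delta(G)=0$ for
$p$-groups and for groups of rank at most two. Geroldinger and Schneider
\cite{GS} found groups of rank four with $\delta(G)>0$. The remaining rank is
the subject of a classical conjecture.

\begin{conjecture}[see {\cite[Conjecture~3.5]{GG}}]\label{conj:three}
If $n_1\mid n_2\mid n_3$, then
$$\DD(C_{n_1}\oplus C_{n_2}\oplus C_{n_3})=n_1+n_2+n_3-2.$$
\end{conjecture}

Wang \cite[Theorem~3.6]{Wang} proved that
$\delta(C_m\oplus C_{3m}^3\oplus C_{6m})\ge m$. Thus the excess can grow
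linearly while the ratios of the invariant factors stay fixed. This led him to
the following question.

\begin{problem}[Wang, {\cite[Problem~3.7]{Wang}}]\label{prob:rank}
Is the least rank in which $\delta(G)$ is unbounded equal to three, four or
five?
\end{problem}

Both questions call for exact values in families with fixed ratios and growing
$n_1$. Apart from $p$-groups, the earlier results closest to ours are the
following.
\begin{itemize}
\item Van Emde Boas \cite{vEB} proved that $\delta(P\oplus C_n)=0$ if $P$ is
a $p$-group with $\DD(P)\le2\exp(P)-1$ and $p\nmid n$. Here the part of the
group prime to $p$ is cyclic.
\item Conjecture~\ref{conj:three} holds for $n_1=2$, by \cite{vEB} together
with the inverse theorem in rank two, and for $n_1=n_2=3$, by Bhowmik and
Schlage-Puchta \cite{BSP}.
\item Pop, Rad and \c{T}urca\c{s} \cite{PRT} proved it for
$C_{mp^a}\oplus C_{mp^b}\oplus C_{mp^c}$ with $m\le4$. Here both ratios are
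powers of one prime.
\item Gao, Geroldinger, Wang and Zeng \cite{GGWZ} proved that
$\delta(C_n^r)=0$ for fixed $r$ and all large $n$, and that this fails in
large rank when $n$ is not a prime power. Here all ratios are one.
\end{itemize}

In this paper we prove Conjecture~\ref{conj:three} whenever, for some prime
$p$,
$$n_1=mp^k,\qquad m\le4,\qquad p^3\mid n_2/n_1$$
(Theorem~\ref{thm:three}). The condition on the ratio does not depend on $k$,
and there is no condition on $n_3/n_2$. In rank $r$ we show that
$\delta(G)=0$ if $n_{r-2}$ is a power of $p$ and $p^t\mid n_{r-1}/n_{r-2}$,
where $t$ depends only on $r$, and $t=2$ suffices when $p$ is large in terms
of $r$ (Theorem~\ref{thm:general}). These results are partial: they settle
neither Conjecture~\ref{conj:three} nor Problem~\ref{prob:rank}.

The classical inductive method \cite{Olson,vEB} splits off short zero-sum
subsequences in a quotient $C_p^r$. For $r\ge3$ it leaves too many terms
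unused to give an exact value. We recover these terms by strengthening the
induction hypothesis. For a zero-sum free sequence that falls $j$ terms short
of $\DD^*(G)-1$, we ask for a polynomial of degree at most $j$ separating $0$
from the missing subsums. Only boundedly many values of $j$ are needed, and
the bound does not grow along the induction.

The polynomial argument goes back to Olson \cite{Olson}, and the notion of
degree is the functional degree of Aichinger and Moosbauer \cite{AM}. The case
$j=1$ is the refinement $\nu_p$, due to Geroldinger and Yang \cite{GY}, of van
Emde Boas' invariant $\nu$. The passage from $m=1$ to $m\le4$ uses the
incidence identities of \cite{PRT} and adapts the transfer argument given
there.

Section~\ref{sec:notation} collects the results we quote.
Section~\ref{sec:cert} proves that the polynomial description propagates, and
Section~\ref{sec:two} establishes it in rank two.
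Sections~\ref{sec:general} and~\ref{sec:three} give the applications to
arbitrary rank and to rank three.

\section{Notation and preliminaries}\label{sec:notation}

Throughout, $p$ is a prime and $[a,b]$ is an interval of integers. For a
sequence $S$ over a finite abelian group $G$, we write $|S|$ for its length,
$\sigma(S)$ for its sum, and $\Sigma_0(S)$ for the set of sums of all its
subsequences, including the empty one. The notation $V\mid S$ refers to a
subsequence given by a set of positions. Put
$$M(S)=\{y\in G:-y\notin\Sigma_0(S)\}.$$
If $S$ is zero-sum free, then $M(S)$ consists of the elements $y$ for which
$S\cdot y$ is still zero-sum free. The maximal length of a zero-sum free
sequence is $\dd(G)=\DD(G)-1$, and $\dd^*(G)=\DD^*(G)-1$. The
\emph{deficiency} of $S$ is
$$\df(S)=\dd^*(G)-|S|.$$

A zero-sum sequence over $C_m^s$ is \emph{short} if its length lies in
$[1,m]$. The least length that forces a short zero-sum subsequence is denoted
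by $\eta(C_m^s)$. Adjoining $m-1$ copies of each new basis element shows that
\begin{equation}\label{eq:monotone}
\eta(C_m^r)\ge\eta(C_m^s)+(r-s)(m-1)\qquad\text{for }r\ge s.
\end{equation}
We use the following known results.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[(a)] If $H$ has rank at most two, then $\dd(H)=\dd^*(H)$. Moreover,
$\eta(C_p^2)=3p-2$.
\item[(b)] Let $H$ be nontrivial of rank at most two, and let $T$ be a
zero-sum free sequence over $H$ of length $\dd(H)-1$. Then
$M(T)\subseteq\kappa+H_0$ for some subgroup $H_0$ and some
$\kappa\in H\setminus H_0$.
\item[(c)] A sequence of length $3p-3$ over $C_p^2$ with no short zero-sum
subsequence has the form $e_1^{p-1}e_2^{p-1}(xe_1+e_2)^{p-1}$, where
$(e_1,e_2)$ is a basis and $x\in[1,p-1]$.
\item[(d)] Every sequence of length $4p-3$ over $C_p^2$ has a zero-sum
subsequence of length $p$.
\item[(e)] For every $r$ there is a constant $c_r$ such that
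$\eta(C_m^r)\le c_r(m-1)+1$ for all $m\ge1$.
\end{enumerate}
\end{lemma}

Part (a) is in \cite{Olson}. Part (b) is the equality $\nu(H)=\dd(H)-1$; see
\cite{GGZ} and the account in \cite[Sections~1 and~2]{GY}. Part (c) is proved
in \cite{Schmid} under the assumption of Property~B, which holds for all
primes by Reiher \cite{ReiherB}. Part (d) is Reiher's solution of Kemnitz'
conjecture \cite{ReiherK}, and part (e) is due to Alon and Dubiner \cite{AD}.

A \emph{chain} is a tuple $\bn=(n_1,\ldots,n_s)$ of positive integers with
$n_1\mid\cdots\mid n_s$. Entries equal to one are allowed. Put
$G(\bn)=C_{n_1}\oplus\cdots\oplus C_{n_s}$. If $G=G(m\bn)$ and $H=mG$, then
\begin{equation}\label{eq:dstar}
H\cong G(\bn),\qquad G/H\cong C_m^s,\qquad \dd^*(G)=m\,\dd^*(H)+s(m-1).
\end{equation}
The inductive method takes the following form.

\begin{lemma}\label{lem:blocks}
Let $G=G(m\bn)$ and $H=mG$, and let $S$ be a zero-sum free sequence over $G$.
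There are a zero-sum free sequence $T$ over $H$ and a subsequence $R\mid S$
with the following properties.
\begin{enumerate}
\item[(a)] The image of $R$ in $G/H$ has no short zero-sum subsequence, and
$$m\df(T)+s(m-1)-\df(S)\le|R|\le\eta(C_m^s)-1.$$
\item[(b)] If $V\mid R$ is nonempty and $\sigma(V)\in H$, then
$\sigma(V)\in M(T)$.
\item[(c)] If $y\in M(S)$, $V\mid R$ and $y+\sigma(V)\in H$, then
$y+\sigma(V)\in M(T)$.
\end{enumerate}
Here $\df(T)$ and $M(T)$ are taken in $H$.
\end{lemma}

\begin{proof}
Write $S=B_1\cdots B_\ell R$, where $1\le|B_i|\le m$, $\sigma(B_i)\in H$, and
$\ell$ is maximal. Put $T=\sigma(B_1)\cdots\sigma(B_\ell)$. Then $T$ is
zero-sum free. The maximality of $\ell$ gives the first assertion and the
upper bound in (a). The lower bound follows from $|R|\ge|S|-m|T|$ and
\eqref{eq:dstar}. If (b) failed, then $V$ together with some of the $B_i$
would be a nonempty zero-sum subsequence of $S$. If (c) failed, then $V$
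together with some of the $B_i$ would have sum $-y$.
\end{proof}

\section{Polynomial certificates}\label{sec:cert}

For $f:G\to\FF_p$ and $g\in G$, put
$$(\Delta_gf)(y)=f(y)-f(y+g).$$
These operators commute, and
\begin{equation}\label{eq:delta}
\Delta_{g+h}=\Delta_g+\Delta_h-\Delta_g\Delta_h,\qquad
\Delta_g^{\,p}=\Delta_{pg}.
\end{equation}
For $j\ge0$, we say that $f$ has \emph{degree at most $j$} if every product of
$j+1$ such operators annihilates $f$. For $j<0$ the phrase means $f=0$. If $f$
has degree at most $j$, then $\Delta_gf$ has degree at most $j-1$. The
functions of degree at most one are the sums of a constant and a homomorphism.

\begin{definition}
A \emph{$p$-certificate} for a zero-sum free sequence $S$ over $G$ is a
function $f:G\to\FF_p$ of degree at most $\df(S)$ which vanishes on $M(S)$ and
satisfies $f(0)\ne0$. For an integer $J\ge0$, the group $G$ has
\emph{property $\Pi_p(J)$} if every zero-sum free sequence $S$ over $G$ with
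$\df(S)\le J$ has a $p$-certificate.
\end{definition}

A sequence of negative deficiency has no certificate. Hence
\begin{equation}\label{eq:exact}
\Pi_p(J)\quad\Longrightarrow\quad\DD(G)=\DD^*(G).
\end{equation}
The main result of this section shows how the property passes from $G(\bn)$ to
$G(p\bn)$.

\begin{theorem}\label{thm:propagate}
Let $\bn$ be a chain of length $s$, and let $J,J'\ge0$ be integers with
$$J+\eta(C_p^s)\le pJ'+(s+1)(p-1)+1.$$
If $G(\bn)$ has property $\Pi_p(J')$, then $G(p\bn)$ has property $\Pi_p(J)$.
\end{theorem}

The proof rests on the next lemma, in which every unused term lowers the
degree by one.

\begin{lemma}\label{lem:lift}
In the situation of Lemma~\ref{lem:blocks}, let $m=p$. If $T$ has a
$p$-certificate, then so does $S$.
\end{lemma}

\begin{proof}
Let $f:H\to\FF_p$ be a certificate for $T$, and put $j=\df(T)\ge0$. Extend $f$
by zero to a function $\tilde f$ on $G$. We claim that $\tilde f$ has degree
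at most $pj+s(p-1)$.

Let $g_1,\ldots,g_s$ generate $G$. By \eqref{eq:delta}, every $\Delta_g$ is a
polynomial without constant term in $\Delta_{g_1},\ldots,\Delta_{g_s}$. It is
therefore enough to show that
$\Delta_{g_1}^{a_1}\cdots\Delta_{g_s}^{a_s}\tilde f=0$ whenever
$\sum_ia_i>pj+s(p-1)$. This inequality forces
$\sum_i\lfloor a_i/p\rfloor\ge j+1$. By \eqref{eq:delta}, the monomial is then
divisible by a product of $j+1$ operators $\Delta_{pg_i}$. Since $pg_i\in H$,
these operators commute with extension by zero, so their product annihilates
$\tilde f$. This proves the claim.

Now apply to $\tilde f$ the operator $\Delta_g$ for each term $g$ of $R$. The
result is
$$F(y)=\sum_{V\mid R}(-1)^{|V|}\tilde f\bigl(y+\sigma(V)\bigr).$$
By Lemma~\ref{lem:blocks}(a), it has degree at most
$pj+s(p-1)-|R|\le\df(S)$. The function $\tilde f$ vanishes outside $H$ and on
$M(T)$. By Lemma~\ref{lem:blocks}(b), only the empty subsequence contributes
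at $y=0$, so $F(0)=f(0)\ne0$. By Lemma~\ref{lem:blocks}(c), every summand
vanishes when $y\in M(S)$. Thus $F$ is a certificate for $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:propagate}]
Let $S$ be zero-sum free over $G(p\bn)$ with $\df(S)\le J$, and take $T$ and
$R$ from Lemma~\ref{lem:blocks}. Part (a) of that lemma gives
$$p\df(T)\le J+\eta(C_p^s)-1-s(p-1)\le pJ'+p-1.$$
Hence $\df(T)\le J'$, so $T$ has a certificate. By Lemma~\ref{lem:lift}, $S$
has one too.
\end{proof}

Taking $J=J'$ and iterating, we see that a finite check on one group settles a
whole tower.

\begin{corollary}\label{cor:tower}
Let $\bn$ be a chain of length $s$, and suppose that
$\eta(C_p^s)\le(p-1)(J+s+1)+1$. If $G(\bn)$ has property $\Pi_p(J)$, then so
does $G(p^k\bn)$ for every $k\ge0$. In particular, $\delta(G(p^k\bn))=0$.
\end{corollary}

For example, $\eta(C_2^3)=8$, so in rank three the property $\Pi_2(3)$ is
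preserved under doubling.

\section{Certificates in rank two}\label{sec:two}

Corollary~\ref{cor:tower} needs a starting group. The following theorem
supplies starting groups whose orders have arbitrary further prime factors.

\begin{theorem}\label{thm:two}
Let $t\ge1$ and $p^t\mid a\mid b$. Then $C_a\oplus C_b$ has property
$\Pi_p(p^{t-1})$.
\end{theorem}

The essential case is $t=1$. Lemma~\ref{lem:known}(b) places the missing
subsums in a coset of some subgroup, and we need a subgroup of index $p$. The
argument follows the inductive approach to $\nu$ of van Emde Boas \cite{vEB}
and Gao \cite{Gao}.

\begin{lemma}\label{lem:base}
If $p\mid a\mid b$, then $G=C_a\oplus C_b$ has property $\Pi_p(1)$.
\end{lemma}

\begin{proof}
Let $S$ be zero-sum free over $G$ with $\df(S)\le1$. Put $H=pG$, and take $T$
and $R$ from Lemma~\ref{lem:blocks}. By Lemma~\ref{lem:known}(a), we have
$\df(T)\ge0$ and
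$$p\df(T)+2p-2-\df(S)\le|R|\le3p-3.$$
If $\df(T)=0$, then $T$ has maximal length and $M(T)$ is empty. The constant
function $1$ is then a certificate for $T$, and Lemma~\ref{lem:lift} applies.
Otherwise the displayed inequalities force
$$\df(T)=\df(S)=1,\qquad|R|=3p-3.$$
In this case we find a homomorphism $\lambda:G\to\FF_p$ which equals $1$ on
$M(S)$. Then $1-\lambda$ is a certificate for $S$.

Since $\df(T)=1$, the group $H$ is nontrivial. By Lemma~\ref{lem:known}(b), we
have $M(T)\subseteq\kappa+H_0$ with $\kappa\in H\setminus H_0$. In the rest of
the proof, $\equiv$ denotes congruence modulo $H_0$. By
Lemma~\ref{lem:known}(c), the terms of $R$ fall into three classes modulo $H$,
each with $p-1$ terms. We may choose terms $g_1,g_2,g_3$ from these classes so
that $g_1,g_2$ give a basis of $G/H$ and
$$c=g_3-xg_1-g_2\in H\qquad\text{for some }x\in[1,p-1].$$
If $x=p-1$, then interchanging $g_2$ and $g_3$ replaces $x$ by $1$. So we may
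assume that $x=1$ or $2\le x\le p-2$. Put $h_1=pg_1$ and $h_2=pg_2$.

For $i\in[1,p-1]$, select any
$$p\lceil ix/p\rceil-ix,\qquad p-i,\qquad i$$
terms from the three classes, respectively. Their sum lies in $H$, so it is
congruent to $\kappa$ by Lemma~\ref{lem:blocks}(b). Each of the three
displayed numbers equals $1$ for some $i$. Varying the single selected term
shows that all terms of a class are congruent modulo $H_0$. Computing the sum,
we obtain
\begin{equation}\label{eq:relation}
ic+\lceil ix/p\rceil h_1+h_2\equiv\kappa\qquad\text{for }i\in[1,p-1].
\end{equation}

Write each $y\in M(S)$ as $y=ug_1+vg_2+h$, with $u,v\in[1,p]$ and $h\in H$.
The residues of $u$ and $v$ modulo $p$ are the values at $y$ of the two
coordinate homomorphisms $G\to\FF_p$.

\smallskip
\emph{Case 1: $2\le x\le p-2$.}
For $i\in[1,p-2]$, the $p-2$ differences
$\lceil(i+1)x/p\rceil-\lceil ix/p\rceil$ lie in $\{0,1\}$ and add up to
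$x-1\in[1,p-3]$. Hence both values occur, and \eqref{eq:relation} gives
$$c\equiv h_1\equiv0,\qquad h_2\equiv\kappa.$$
Suppose that some $y\in M(S)$ has $v\ne1$. Both $p-v$ and $2p-v$ lie in
$[0,2p-2]$, so we can select either number of terms from the last two classes
together. In each case, add at most $p-1$ terms of the first class to obtain
$V\mid R$ with $y+\sigma(V)\in H$. The two resulting elements $y+\sigma(V)$
are congruent to $h+h_2$ and $h+2h_2$. By Lemma~\ref{lem:blocks}(c), both are
congruent to $\kappa$. Thus $\kappa\equiv h_2\equiv0$, a contradiction. Hence
$v=1$ on $M(S)$, and we take $\lambda$ to be the second coordinate.

\smallskip
\emph{Case 2: $x=1$.}
Let $y\in M(S)$ and $i\in[0,p-1]$. Select $i$ terms of the third class, and
add at most $p-1$ terms from each of the other classes to obtain $V\mid R$
with $y+\sigma(V)\in H$. Lemma~\ref{lem:blocks}(c) gives
$$h+ic+\lceil(u+i)/p\rceil h_1+\lceil(v+i)/p\rceil h_2\equiv\kappa.$$
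Subtracting the case $i=0$ from the case $i=p-1$, we find
\begin{equation}\label{eq:jump}
(p-1)c+\epsilon(u)h_1+\epsilon(v)h_2\equiv0,
\end{equation}
where $\epsilon(1)=0$ and $\epsilon(w)=1$ for $w\in[2,p]$.

Suppose first that $p$ is odd. Then \eqref{eq:relation} with $i=1,2$ gives
$c\equiv0$ and $h_1+h_2\equiv\kappa\not\equiv0$. By \eqref{eq:jump}, no
$y\in M(S)$ has both $u\ne1$ and $v\ne1$. An element with $u\ne1$ therefore
forces $h_1\equiv0$, and an element with $v\ne1$ forces $h_2\equiv0$. These
congruences cannot both hold. So one of the two coordinates equals $1$ on all
of $M(S)$, and we take it as $\lambda$.

Finally, let $p=2$. Then \eqref{eq:relation} reads $c+h_1+h_2\equiv\kappa$, so
\eqref{eq:jump} excludes $(u,v)=(2,2)$. If all three other pairs occurred,
then \eqref{eq:jump} would give $c\equiv h_1\equiv h_2\equiv0$, and hence
$\kappa\equiv0$. The image of $M(S)$ in $G/H\cong\FF_2^2$ thus consists of at
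most two vectors, none of them zero. Some linear form equals $1$ on them, and
it defines $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We use induction on $t$. The case $t=1$ is Lemma~\ref{lem:base}. Since
$\eta(C_p^2)=3p-2$, the hypothesis of Theorem~\ref{thm:propagate} holds with
$s=2$ and $J=pJ'$. For $t\ge2$, property $\Pi_p(p^{t-2})$ for
$C_{a/p}\oplus C_{b/p}$ therefore gives property $\Pi_p(p^{t-1})$ for
$C_a\oplus C_b$.
\end{proof}

\section{Exact values in arbitrary rank}\label{sec:general}

\begin{theorem}\label{thm:general}
Let $r\ge3$ and $t\ge1$ satisfy
\begin{equation}\label{eq:condition}
\eta(C_p^r)\le(p-1)(p^{t-1}+r+1)+1.
\end{equation}
Let $\bn=(n_1,\ldots,n_r)$ be a chain such that $n_{r-2}=p^k$ for some
$k\ge0$ and $p^t\mid n_{r-1}/n_{r-2}$. Then $G(\bn)$ has property
$\Pi_p(p^{t-1})$. In particular,
$$\DD(G(\bn))=1+\sum_{i=1}^r(n_i-1).$$
\end{theorem}

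By Lemma~\ref{lem:known}(e), condition \eqref{eq:condition} holds as soon as
$p^{t-1}\ge c_r$. Thus one value of $t$, depending only on $r$, works for all
primes, and $t=2$ works for $p\ge c_r$. For $p=2$ one may take $t=r+1$,
because $\eta(C_2^r)=2^r$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $J=p^{t-1}$ and use induction on $k$. For $k=0$ we have
$G(\bn)=C_{n_{r-1}}\oplus C_{n_r}$ with $p^t\mid n_{r-1}$, and
Theorem~\ref{thm:two} applies.

Let $k\ge1$. The entries of $\bn$ different from one are all divisible by $p$.
They therefore form a chain $p\bn'$ of some length $s\le r$. After padding
with ones, $\bn'$ satisfies the hypotheses with $k-1$ in place of $k$, so
$G(\bn')$ has property $\Pi_p(J)$. By \eqref{eq:monotone} and
\eqref{eq:condition},
$$\eta(C_p^s)\le(p-1)(J+s+1)+1.$$
Corollary~\ref{cor:tower} shows that $G(\bn)=G(p\bn')$ has property
$\Pi_p(J)$. The last assertion follows from \eqref{eq:exact}.
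\end{proof}

Following \cite{GY}, let $\nu_p(G)$ be the least $\ell$ such that, for every
zero-sum free sequence $S$ of length at least $\ell$, the set
$G\setminus\Sigma_0(S)$ lies in a nontrivial coset of a subgroup of index $p$.
The invariant $\nu(G)$ is defined in the same way, with any proper subgroup
allowed. One always has $\dd(G)-1\le\nu(G)\le\nu_p(G)$; see
\cite[Section~3]{GY}.

\begin{corollary}\label{cor:further}
Assume the hypotheses of Theorem~\ref{thm:general}, and put $G=G(\bn)$.
\begin{enumerate}
\item[(a)] We have $\nu(G)=\nu_p(G)=\dd(G)-1$.
\item[(b)] For every $m\ge1$, we have $\delta(G(m\bn))\le(c_r-r)(m-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) A zero-sum free sequence $S$ of length at least $\dd(G)-1$ has a
certificate $f=f(0)+\lambda$, where $\lambda:G\to\FF_p$ is a homomorphism. On
$G\setminus\Sigma_0(S)=-M(S)$ we have $\lambda=f(0)\ne0$. This set is
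therefore empty or lies in a nontrivial coset of the index $p$ subgroup
$\ker\lambda$.

(b) Apply Lemma~\ref{lem:blocks} to a zero-sum free sequence $S$ of maximal
length over $G(m\bn)$. Since $\df(T)\ge0$ by Theorem~\ref{thm:general},
\[
\delta(G(m\bn))=-\df(S)\le\eta(C_m^r)-1-r(m-1)\le(c_r-r)(m-1).\qedhere
\]
\end{proof}

The bound in (b) does not depend on $k$. No tower of this kind can therefore
supply an unbounded family for Problem~\ref{prob:rank}.

\begin{remark}
Some condition on $n_{r-1}/n_{r-2}$ is necessary in
Theorem~\ref{thm:general}. Wang's group
$C_{3^k}\oplus C_{3^{k+1}}^3\oplus C_{2\cdot3^{k+1}}$ has $n_{r-2}=3^{k+1}$
and excess at least $3^k$.

The gap also cannot be moved one step lower in the chain. For every odd prime
$p$ and every $t\ge1$, the group $C_p\oplus C_{p^t}^2\oplus C_{2p^t}$ has
positive excess by \cite{GS}, although $n_{r-3}=p$ and
$n_{r-2}/n_{r-3}=p^{t-1}$.
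\end{remark}

\section{Application to Conjecture~\ref{conj:three}}\label{sec:three}

\begin{theorem}\label{thm:three}
Let $p$ be a prime, $k\ge0$ and $m\in[1,4]$. If $n_1=mp^k$ and
$p^3n_1\mid n_2\mid n_3$, then
$$\DD(C_{n_1}\oplus C_{n_2}\oplus C_{n_3})=n_1+n_2+n_3-2.$$
\end{theorem}

The factor $m$ is handled by the following result. Its proof in \cite{PRT} is
computer-assisted for $m=3,4$. We do not use it when $n_1$ is a power of $p$.

\begin{lemma}[Pop--Rad--\c{T}urca\c{s},
{\cite[Theorem~B and Lemma~2.1]{PRT}}]\label{lem:PRT}
Let $m\in[2,4]$ and $j\ge0$, and let $R$ be a sequence over $C_m^3$ of length
at least $m(j+3)-2$. There are integers $c_V$, indexed by the nonempty
zero-sum subsequences $V\mid R$, such that
$$\sum_Vc_VP(\mathbf 1_V)=P(0)$$
for every polynomial $P$ over $\FF_p$ of degree at most $j$ in $|R|$
variables. Here $\mathbf 1_V$ is the indicator vector of $V$.
\end{lemma}

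We also use the known values $\eta(C_2^3)=8$, $\eta(C_3^3)=17$ and
$\eta(C_4^3)=22$; see \cite{PRT} for references.

\begin{proposition}\label{prop:multiplier}
Let $\bn$ be a chain of length three such that $G(\bn)$ has property
$\Pi_p(3)$. If $m\in[2,4]$ and $p\nmid m$, then $\delta(G(m\bn))=0$.
\end{proposition}

\begin{proof}
Put $G=G(m\bn)$ and $H=mG$. Suppose that there is a zero-sum free sequence $S$
over $G$ with $\df(S)=-1$. Take $T$ and $R$ from Lemma~\ref{lem:blocks}, and
put $j=\df(T)$. Then
$$m(j+3)-2\le|R|\le\eta(C_m^3)-1,$$
which gives $j\le3$ for each of the three values of $m$. Hence $T$ has a
certificate $f$, and $j\ge0$.

Let $\pi$ be the projection of $G$ onto its Sylow $p$-subgroup. Since
$p\nmid m$, its image lies in $H$. Thus $f^*=f\circ\pi$ is a function on $G$
of degree at most $j$. We check that $f^*$ extends $f$. Let $g\in H$ have
order prime to $p$, and choose $N$ with $p^N>j$ and
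$p^N\equiv1\pmod{\ord(g)}$. Then \eqref{eq:delta} gives
$\Delta_gf=\Delta_g^{p^N}f=0$. Taking $g=y-\pi(y)$ shows that $f^*(y)=f(y)$
for $y\in H$.

Let $P$ be the multilinear polynomial over $\FF_p$ with
$P(\mathbf 1_V)=f^*(\sigma(V))$ for all $V\mid R$. By M\"obius inversion, the
coefficient of the monomial belonging to a subsequence $g_1\cdots g_\ell$ is
$$(-1)^\ell(\Delta_{g_1}\cdots\Delta_{g_\ell}f^*)(0).$$
Hence $P$ has degree at most $j$. By Lemma~\ref{lem:blocks}(b), we have
$P(\mathbf 1_V)=0$ for every nonempty $V$ with $\sigma(V)\in H$.
Lemma~\ref{lem:PRT}, applied to the image of $R$ in $G/H$, now gives $P(0)=0$.
This contradicts $P(0)=f(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If $p\mid m$, then $m$ is a power of $p$ and can be absorbed into $p^k$. So we
may assume that $p\nmid m$.

Among any $4p(p-1)+1$ terms over $C_p^3$, some $4p-3$ have the same third
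coordinate. By Lemma~\ref{lem:known}(d), some $p$ of these have sum zero in
the first two coordinates, and hence in all three. Therefore
$$\eta(C_p^3)\le4p(p-1)+1\le(p-1)(p^2+4)+1.$$
This is \eqref{eq:condition} with $r=t=3$.

Put $\bn=(p^k,n_2/m,n_3/m)$. By Theorem~\ref{thm:general}, the group $G(\bn)$
has property $\Pi_p(p^2)$, and hence property $\Pi_p(3)$. The theorem follows
from \eqref{eq:exact} if $m=1$, and from Proposition~\ref{prop:multiplier} if
$m\ge2$.
\end{proof}

\begin{example}
Let $8\mid a\mid b$, and let $n=2^k$ or $n=3\cdot2^k$ with $k\ge0$. Then
$$\DD(C_n\oplus C_{an}\oplus C_{bn})=(1+a+b)n-2.$$
For instance, $\DD(C_{12}\oplus C_{480}\oplus C_{3360})=3850$.
\end{example}

\begin{remark}
The hypothesis $p^3\mid n_2/n_1$ is used only to start the induction. By
Corollary~\ref{cor:tower}, if $\bn$ is any chain of length three and a single
group $G(2^{k_0}\bn)$ has property $\Pi_2(3)$, then
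Conjecture~\ref{conj:three} holds for $G(2^k\bn)$ for all $k\ge k_0$. We do
not know whether such a $k_0$ exists for every $\bn$.
\end{remark}

\end{document}
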